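\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\sff}{\mathfrak{s}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
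\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[Square roots of subelliptic operators of higher order]{The Kato square root problem for subelliptic operators of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020}: 35H20, 47A60, 22E30, 42B37.}

\begin{abstract}
We solve the Kato square root problem for weighted subelliptic systems of any order with bounded measurable coefficients, on every connected Lie group and every closed manifold. For equal weights we prove the homogeneous estimate on all non-compact connected Lie groups of polynomial growth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regularity can be measured either by derivatives or by fractional powers of a differential operator. For a positive self-adjoint operator the two points of view agree at the level of energy, since the domain of its square root is the domain of its form. Kato's square root problem~\cite{Kato} asks whether this remains true without symmetry. The answer is negative for abstract forms~\cite{Mc72}, and for differential operators with rough coefficients it depends on the underlying geometry.

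In this paper we settle the problem for subelliptic systems of arbitrary order. Let $M$ be a connected manifold with a smooth positive measure $\mu$, and let $X_1,\dots,X_d$ be smooth real vector fields which satisfy H\"ormander's condition. Assign to them positive integer weights $w_1,\dots,w_d$, and let $m$ be a common multiple of the weights. For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ in $\{1,\dots,d\}$, possibly empty, set
\[
X_\alpha=X_{\alpha_1}\cdots X_{\alpha_k},\qquad \abs{\alpha}=k,\qquad \norm{\alpha}=w_{\alpha_1}+\dots+w_{\alpha_k}.
\]
For $\C^n$-valued functions we denote by $D$ one of
\[
Du=(X_\alpha u)_{\norm{\alpha}\leq m}\quad\text{(\emph{full gradient})},\qquad Du=(X_\alpha u)_{\norm{\alpha}= m}\quad\text{(\emph{homogeneous gradient})},
\]
and by $V$ the closure of $C_c^\infty(M;\C^n)$ in the norm $\norm{u}+\norm{Du}$. Here $\norm{\,\cdot\,}$ is the norm of $L^2(\mu)$. Let $A$ and $b$ be measurable complex matrix-valued functions such that, for some $\kappa>0$,
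\begin{equation}\label{ell}
\norm{A}_\infty,\norm{b}_\infty\leq \kappa^{-1},\qquad b+b^*\geq 2\kappa I\ \text{ a.e.},\qquad \Re\langle ADu\vert Du\rangle\geq\kappa\norm{Du}^2\quad (u\in V).
\end{equation}
The operator $L=bD^*AD$ has weighted order $2m$. We prove (Theorem~\ref{main}) that it has a bounded holomorphic functional calculus and that
\begin{equation}\label{kato}
\dom L^{1/2}=V,\qquad \norm{L^{1/2}u}\asymp\norm{Du}\quad (u\in V),
\end{equation}
in each of the following settings:
\begin{enumerate}[(I)]
\item $M$ is a connected Lie group, $\mu$ is a right Haar measure, the $X_j$ are left-invariant, and $D$ is the full gradient;
\item $M$ is a closed manifold and $D$ is the full gradient;
\item $\mu(M)=\infty$, the $X_j$ are complete and divergence-free and generate a finite-dimensional nilpotent Lie algebra, and $D$ is the homogeneous gradient;
\item $M$ is a non-compact connected Lie group of polynomial growth, $\mu$ is a Haar measure, the $X_j$ are left-invariant and have weight $1$, and $D$ is the homogeneous gradient.
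\end{enumerate}
In (I) and (II), a G\aa rding inequality with an additional term $-\omega\norm{u}^2$ reduces to~\eqref{ell} on adding a constant to $L$. Here are some examples.
\begin{itemize}
\item Setting (I) contains the measurable-coefficient versions, in divergence form, of the weighted subcoercive operators of ter Elst and Robinson~\cite{ER98}.
\item In (II) the vector fields may be linearly dependent, and the ranks of their commutators need not be constant.
\item Setting (III) contains the operators $\mathcal{P}^*a\mathcal{P}$, where $\mathcal P$ is a Rockland operator of degree $m$ on a graded group and $a$ is bounded and accretive (cf.~\cite{HN}). It also contains operators of any order built on Grushin vector fields.
\end{itemize}

\medskip

Let us place these results among the earlier ones. On $\R^k$, the one-dimensional case is due to Coifman, McIntosh and Meyer~\cite{CMM}, and the second order case to Auscher, Hofmann, Lacey, McIntosh and Tchamitchian~\cite{AHLMT}. Elliptic systems of higher order were treated by Auscher, Hofmann, McIntosh and Tchamitchian~\cite{AHMT}; see Zhang~\cite{Zhang} for a version with Muckenhoupt weights. Axelsson, Keith and McIntosh~\cite{AKM} recast the second order theory, including the outer factor $b$, in terms of first order systems.

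On Lie groups, ter Elst and Robinson~\cite{ER97} considered second order subelliptic operators with H\"older continuous coefficients. Bandara, ter Elst and McIntosh~\cite{BEM} proved (I) for $m=1$. They also proved (IV) for $m=1$ when either the group is locally the product of a compact and a nilpotent group, or the $X_j$ form a linear basis of the Lie algebra, and they asked about the remaining case. Recently Nystr\"om~\cite{Nystrom} solved the problem for second order Kolmogorov operators. We know of no earlier result for measurable coefficients, $m\geq 2$ and non-commuting vector fields.

The scheme of our proof is that of~\cite{AHLMT}, with test functions modelled on those of~\cite{AKM} and with Davies' exponential weights~\cite{Davies}. As in~\cite{Nystrom}, smoothing is provided by an auxiliary operator of higher order. We estimate each of its dyadic spectral pieces separately. In this way we need neither polynomials, nor a Poincar\'e inequality, nor commutator estimates. The only inputs are volume and heat kernel bounds, for which we rely on~\cite{ER98}, on Bruno, Calzi and Peloso~\cite{BCP}, and on Street~\cite{StreetBook,Street}.

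Setting (IV) requires a further idea, because there the Riesz transforms of order two are in general unbounded (see the discussion in~\cite{BEM}). Like~\cite{BEM}, we pass to the nilshadow. For $m\geq2$, however, we also change the weights at large scales: \emph{the intersection of the lower central series receives weight $m$}. Consider for instance $X_1=\partial_\theta$ and $X_2=\cos\theta\,\partial_x+\sin\theta\,\partial_y$ on the universal cover of the group of plane motions. At a large scale $t$ we use boxes with sides $t,t^m,t^m$ in the variables $\theta,x,y$, and these are not comparable to Carnot--Carath\'eodory balls. We do not treat the homogeneous estimate on groups of exponential growth, nor (IV) with unequal weights.

\medskip

Section~\ref{sec:prel} reduces~\eqref{kato} to two quadratic estimates and isolates the geometric properties that we use. Sections~\ref{sec:heat} and~\ref{sec:carl} contain the tools from harmonic analysis. We prove the quadratic estimates in Section~\ref{sec:quad}, and the main theorem and two consequences in Section~\ref{sec:main}. The proofs of two geometric propositions are postponed to Sections~\ref{sec:ex} and~\ref{sec:pol}.

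\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $\lesssim$ and $\asymp$ for inequalities up to constants which depend only on the manifold, the measure, the vector fields and their weights, $m$, $n$, $\kappa$, and the words involved. Scalar operators act componentwise on vector-valued functions. The average of $F$ on a set $Q$ is denoted by $F_Q$.

\subsection{Resolvents}
Set $a=b^{-1}$, which is again bounded and uniformly accretive. Let $V^*$ be the antidual of $V$, so that $D^*\colon L^2\to V^*$ and $L_0=D^*AD\colon V\to V^*$. By definition, $L=bL_0$ on $\{u\in V\colon L_0u\in L^2\}$, a dense subspace of $V$.

The numerical ranges of $a$ and $L_0$ lie in sectors of half-angles $\omega_1,\omega_2<\pi/2$. If $\abs{\arg\lambda}<\pi-\omega_1-\omega_2$, then a rotation of $\lambda a+L_0$ is coercive. Hence $L$ is sectorial of angle at most $\omega_1+\omega_2$, by the Lax--Milgram lemma. For $t>0$ define
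\[
\Gc_t=(a+t^{2m}L_0)^{-1},\qquad R_t=\Gc_ta=(I+t^{2m}L)^{-1},\qquad \Theta_t=t^m\Gc_tD^*A,\qquad \Psi_t=t^mD\Gc_t.
\]
Testing the equation for $z=\Gc_t(f+t^mD^*F)$ against $z$ gives
\begin{equation}\label{energy}
\norm{z}+t^m\norm{Dz}\lesssim\norm{f}+\norm{F}.
\end{equation}
Thus $R_t$, $\Theta_t$, $\Psi_t$ and $t^mD\Theta_t$ are uniformly bounded on $L^2$. In addition,
\begin{equation}\label{ThetaD}
\Theta_tDu=t^{-m}(u-R_tu),\qquad u\in V.
\end{equation}

\begin{lem}\label{reduction}
Suppose that $D$ is injective on $V$ and that, for all $A,b$ as in~\eqref{ell},
\begin{equation}\label{quad}
\int_0^\infty\norm{\Psi_tf}^2\,\frac{\dd t}{t}\lesssim\norm{f}^2,\qquad \int_0^\infty\norm{\Theta_tDu}^2\,\frac{\dd t}{t}\lesssim\norm{Du}^2\qquad(f\in L^2,\ u\in V).
\end{equation}
Then $L$ has a bounded $H^\infty$ functional calculus and~\eqref{kato} holds.
\end{lem}

\begin{proof}
We use McIntosh's theorem~\cite{Mc86}. It concerns an injective sectorial operator $L$ on a Hilbert space such that $\int_0^\infty\norm{sL(I+sL)^{-2}f}^2\,\frac{\dd s}{s}\lesssim\norm{f}^2$, and likewise for $L^*$. Such an operator has a bounded $H^\infty$ calculus on every sector larger than its sector of sectoriality. Moreover $\int_0^\infty\norm{\psi(sL)f}^2\,\frac{\dd s}{s}\asymp\norm{f}^2$ for every non-zero holomorphic $\psi$ on such a sector with power decay at $0$ and $\infty$.

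Our $L$ is injective by~\eqref{ell}, and $t^{2m}LR_t^2=\Theta_t\Psi_ta$. So the hypothesis on $L$ follows from the first estimate in~\eqref{quad}. The operator $L^\sharp=b^*D^*A^*D$ is of the same type and $L^*=a^*L^\sharp b^*$, whence the hypothesis on $L^*$.

Take $\psi(z)=z^{1/2}(1+z)^{-1}$. For $u\in\dom L$ we have $\psi(t^{2m}L)L^{1/2}u=\Theta_tDu$, so that $\norm{L^{1/2}u}\lesssim\norm{Du}$. By density, $V\subseteq\dom L^{1/2}$ with the same bound, and likewise for $L^\sharp$. Then, for $u\in\dom L$,
\[
\kappa\norm{Du}^2\leq\abs{\langle Lu\vert a^*u\rangle}=\abs{\langle L^{1/2}u\vert a^*(L^\sharp)^{1/2}u\rangle}\lesssim\norm{L^{1/2}u}\norm{Du}.
\]
Since $\dom L$ is a core for $L^{1/2}$, the proof is complete.
\end{proof}

\subsection{Admissible families}
Let $Z=(Z_j)$ be a finite H\"ormander family on $M$, with positive integer weights $v_j$ which divide $m$. It will not always be the family $X$. In the symbol $Z_\alpha$, the length $\norm{\alpha}$ refers to the weights $v_j$. Let $\Delta$ be the self-adjoint operator associated with the closure of the form $\sum_j\norm{Z_j^{m/v_j}u}^2$ on $C_c^\infty(M)$, and set
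\[
P_t=\ee^{-t^{2m}\Delta}.
\]

\begin{deff}\label{def:adm}
Take $T\in\{1,\infty\}$. We say that $Z$ is \emph{admissible up to scale $T$} if there is a distance $\rho$, which induces the topology of $M$ and has compact closed balls, such that the following hold for all real $t\in(0,T]$.
\begin{enumerate}
\item[(G0)] If $T=1$, the functions $Z_\alpha(\operatorname{div}Z_j)$ are bounded. If $T=\infty$, then $\operatorname{div}Z_j=0$ and $\mu(M)=\infty$.
\item[(G1)] $\mu(B(x,\lambda t))\leq C\lambda^C\ee^{C\lambda t/T}\mu(B(x,t))$ for $\lambda\geq1$.
\item[(G2)] $P_t$ has a real symmetric kernel $p_t$ with $\int p_t(x,y)\,\dd\mu(y)=1$. For every word $\alpha$, with $Z_\alpha$ acting on $x$,
\[
\sup_x\int\abs{Z_\alpha p_t(x,y)}\ee^{\rho(x,y)/t}\,\dd\mu(y)+\sup_y\int\abs{Z_\alpha p_t(x,y)}\,\dd\mu(x)\leq C_\alpha t^{-\norm{\alpha}}.
\]
\item[(G3)] $\abs{P_tf(x)-P_tf(y)}\leq C\rho(x,y)t^{-1}\norm{f}_\infty$.
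\end{enumerate}
\end{deff}

The next two propositions are proved in Sections~\ref{sec:ex} and~\ref{sec:pol}.

\begin{prop}\label{examples}
The family $X$ is admissible up to scale $1$ in settings \textnormal{(I)} and \textnormal{(II)}, and up to scale $\infty$ in setting \textnormal{(III)}.
\end{prop}

\begin{prop}\label{shadow}
In setting \textnormal{(IV)} there is a family $Z$, admissible up to scale $\infty$, such that:
\begin{enumerate}[\rm(i)]
\item for $1\leq\abs{\beta}\leq m$, $X_\beta$ is a finite combination, with bounded coefficients, of operators $Z_\alpha$ with $\norm{\alpha}\geq\abs{\beta}$;
\item $\norm{\min(\Delta^{1/2},1)u}\lesssim\norm{Du}$ for every $u\in V$.
\end{enumerate}
\end{prop}

\section{The heat semigroup and dyadic averages}\label{sec:heat}

In this section and the next, $Z$ is admissible up to scale $T$.

\subsection{Spectral pieces}
Let $\psi_0$ be bounded and $1$-Lipschitz for $\rho$. By (G2), for every non-empty word $\alpha$ we have $\int Z_\alpha p_t(x,y)\,\dd\mu(y)=0$, and therefore
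\begin{equation}\label{lip}
\abs{P_t\psi_0-\psi_0}\lesssim t,\qquad \abs{Z_\alpha P_t\psi_0}\lesssim t^{1-\norm{\alpha}}\qquad(t\leq T).
\end{equation}
In particular $P_t\psi_0$ is smooth, by H\"ormander's condition.

Let $\Wc$ be the space of smooth $u$ such that $Z_\alpha u\in L^2$ for every $\alpha$. Take $\psi_0=\min(\rho(x_0,\cdot),2R)$ and compose $P_1\psi_0-R$ with a smooth step function. This gives functions in $C_c^\infty$ which tend to $1$ as $R\to\infty$ and whose $Z$-derivatives are bounded uniformly in $R$. Hence $C_c^\infty$ is dense in $\Wc$. Consequently we may integrate by parts against elements of $\Wc$, and $\norm{\Delta^{1/2}u}^2=\sum_j\norm{Z_j^{m/v_j}u}^2$ on $\Wc$.

By (G0), (G2) and Schur's test, $P_tL^2\subseteq\Wc$ and
\begin{equation}\label{heatL2}
\norm{Z_\alpha P_t}+\norm{Z_\alpha^*P_t}\lesssim t^{-\norm{\alpha}}\qquad(t\leq T).
\end{equation}
If $T=\infty$, then $\Delta$ is injective. Indeed, $\Delta u=0$ gives $Z_ju=Z_jP_tu\to0$ as $t\to\infty$, so $u$ is constant, while $\mu(M)=\infty$.

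Let $\Pi_k$ be the spectral projection of $\Delta^{1/(2m)}$ on $[2^k,2^{k+1})$. If $T=\infty$, $k$ ranges over $\Z$. If $T=1$, we take $k\geq0$ and let $\Pi_0$ correspond to $[0,2)$. In both cases $\sum_k\Pi_k=I$. By~\eqref{heatL2} with $t=2^{-k}$, the range of $\Pi_k$ lies in $\Wc$ and
\begin{equation}\label{bern}
\norm{Z_\alpha\Pi_k}+\norm{Z_\alpha^*\Pi_k}\lesssim2^{k\norm{\alpha}}.
\end{equation}

\begin{lem}\label{riesz}
For every word $\alpha$ and every $u\in L^2$,
\[
\norm{Z_\alpha u}^2\lesssim\sum_k2^{2k\norm{\alpha}}\norm{\Pi_ku}^2.
\]
\end{lem}

\begin{proof}
We may assume that $\alpha$ is non-empty. By~\eqref{bern},
\begin{align*}
\norm{\Pi_jZ_\alpha\Pi_k}&\leq2^{-jm}\norm{\Delta^{1/2}Z_\alpha\Pi_k}\lesssim2^{k\norm{\alpha}}2^{-(j-k)m}&&\text{if }j>k,\\
\norm{\Pi_jZ_\alpha\Pi_k}&\leq\norm{Z_\alpha^*\Pi_j}\lesssim2^{k\norm{\alpha}}2^{-(k-j)\norm{\alpha}}&&\text{if }j\leq k.
\end{align*}
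Schur's test gives the estimate for finite sums of spectral pieces, and then in general since $Z_\alpha$ is closed.
\end{proof}

\subsection{Dyadic cubes}
We use Christ's cubes~\cite[Theorem 11]{Christ}. If $T=1$ we use their truncated version, for which (G1) suffices; see~\cite[Section 4]{Morris} and~\cite[Section 4]{BEM}. Thus there are $\delta\in(0,1)$, $\eta_0>0$, and nested partitions of $M$ up to null sets into \emph{cubes} of size $\ell(Q)=\delta^k\leq T$. Each cube has diameter $\lesssim\ell(Q)$, contains a ball of radius $\gtrsim\ell(Q)$, and satisfies
\begin{equation}\label{thin}
\mu(\{x\in Q\colon\rho(x,M\setminus Q)\leq\sigma\ell(Q)\})\lesssim\sigma^{\eta_0}\mu(Q)\qquad(\sigma>0).
\end{equation}
For $\delta^{k+1}<t\leq\delta^k$, the \emph{cubes of scale $t$} are those of size $\delta^k$, and $\Eb_t$ is the operator which averages over them.

Fix $\eps>0$; it will be chosen in Lemma~\ref{davies}. Set
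\[
K_t(x,y)=\frac{\ee^{-\eps\rho(x,y)/t}}{\mu(B(x,t))},\qquad \osc_t(F)^2=\iint K_t(x,y)\abs{F(x)-F(y)}^2\,\dd\mu(x)\,\dd\mu(y).
\]
Put $t_0=\infty$ if $T=\infty$. If $T=1$, let $t_0<1$ be a small power of $\delta$, depending on $\eps$. By (G1) and a decomposition into annuli, the integrals of $K_t(x,y)\ee^{\eps\rho(x,y)/(2t)}$ in either variable are then uniformly bounded for $t\leq t_0$. In particular $\osc_t(F)\lesssim\norm{F}$.

\begin{lem}\label{averages}
There is $\eta>0$ such that the following hold for $t\leq t_0$.
\begin{enumerate}[\rm(i)]
\item If $r\leq t$, then $\osc_r(\Eb_tF)\lesssim(r/t)^\eta\norm{F}$.
\item If $r\leq t$, then $\norm{\Eb_tF}\lesssim(r/t)^\eta\norm{F}+\norm{P_rF}$.
\item If $t\leq r\leq T$, then $\osc_t(F)\lesssim(t/r)^{1/2}\norm{F}+r^m\norm{\Delta^{1/2}F}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be either $K_r$ or $\abs{p_r}$, and set $H=\Eb_tF$. We estimate $\iint K\abs{H(x)-H(y)}^2$. The pairs with $\rho(x,y)>\sqrt{rt}$ contribute $\lesssim\ee^{-c\sqrt{t/r}}\norm{F}^2$. If $\rho(x,y)\leq\sqrt{rt}$ and $H(x)\neq H(y)$, then both points lie within $\sqrt{rt}$ of the complement of their cube. By~\eqref{thin}, these pairs contribute $\lesssim(r/t)^{\eta_0/2}\norm{F}^2$. This proves (i) with $\eta=\eta_0/4$.

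Since $H(x)-P_rH(x)=\int p_r(x,y)(H(x)-H(y))\,\dd\mu(y)$, we also get $\norm{(I-P_r)\Eb_t}\lesssim(r/t)^\eta$. Taking adjoints gives (ii).

For (iii), first note that $\osc_t(F-P_rF)\lesssim\norm{F-P_rF}\leq r^m\norm{\Delta^{1/2}F}$. Then endow $M\times M$ with the measure $(1+\rho/t)^2K_t\,\dd\mu\,\dd\mu$, and consider the linear map
\[
F\mapsto\frac{P_rF(x)-P_rF(y)}{1+\rho(x,y)/t}.
\]
Its norm is $\lesssim1$ between the $L^1$ spaces, by (G2), and $\lesssim t/r$ between the $L^\infty$ spaces, by (G3). By interpolation, $\osc_t(P_rF)\lesssim(t/r)^{1/2}\norm{F}$.
\end{proof}

\section{Local families and Carleson measures}\label{sec:carl}

Let $J$ be an interval of positive real numbers not exceeding $t_0$.

\begin{deff}
A strongly continuous family $(\Phi_t)_{t\in J}$ of operators between vector-valued $L^2$ spaces is \emph{local} if, for all non-empty Borel sets $U$,
\begin{equation}\label{local}
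\norm{\mathbf 1_U\Phi_tF}^2\lesssim\int\ee^{-\eps\rho(y,U)/t}\abs{F(y)}^2\,\dd\mu(y).
\end{equation}
\end{deff}

Taking for $U$ a cube, we see that $\Phi_t$ extends to $L^\infty$, with values in $L^2_{\mathrm{loc}}$. The \emph{principal part} of $\Phi_t$ is the matrix-valued function $\gamma_t$ such that $\gamma_tw=\Phi_tw$ for constant vectors $w$.

\begin{lem}\label{principal}
If $(\Phi_t)$ is local, then $\int_Q\abs{\gamma_t}^2\,\dd\mu\lesssim\mu(Q)$ for all cubes $Q$ of scale $t$, and
\[
\norm{\gamma_t\Eb_tF}\lesssim\norm{\Eb_tF},\qquad\norm{(\Phi_t-\gamma_t\Eb_t)F}\lesssim\osc_t(F).
\]
\end{lem}

\begin{proof}
The first two assertions follow from~\eqref{local} with $U=Q$. On $Q$ we have $(\Phi_t-\gamma_t\Eb_t)F=\Phi_t(F-F_Q)$. The square of its norm in $L^2(Q)$ is therefore
\[
\lesssim\frac1{\mu(Q)}\int_Q\int\ee^{-\eps\rho(x,y)/t}\abs{F(y)-F(x)}^2\,\dd\mu(y)\,\dd\mu(x).
\]
Since $\mu(Q)\asymp\mu(B(x,t))$ for $x\in Q$, it suffices to sum over $Q$.
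\end{proof}

The next lemma is the stopping time argument of~\cite{AHLMT,AKM}. We include the proof.

\begin{lem}\label{Tb}
Let $(\Phi_t)$ be local. Suppose that there is $C_1\geq1$ with the following property. For every cube $Q$ with $\ell(Q)\in J$ and every unit vector $w$, there is $f\in L^2$ such that
\begin{equation}\label{test}
\norm{f}^2\leq C_1\mu(Q),\qquad\abs{f_Q-w}\leq\frac12,\qquad\int_{J\cap(0,\ell(Q)]}\norm{\gamma_t\Eb_tf}^2\,\frac{\dd t}{t}\leq C_1\mu(Q).
\end{equation}
Then $\int_J\norm{\gamma_t\Eb_tF}^2\,\frac{\dd t}{t}\lesssim_{C_1}\norm{F}^2$ for every $F\in L^2$.
\end{lem}

\begin{proof}
Set $\mathcal R(Q)=Q\times(J\cap(0,\ell(Q)])$. By the dyadic Carleson embedding theorem, it suffices to show that $\abs{\gamma_t}^2\,\dd\mu\,\dd t/t$ gives mass $\lesssim\mu(Q)$ to $\mathcal R(Q)$. In our applications the finite upper endpoint of $J$, if any, is a power of $\delta$ and belongs to $J$, and we assume this here; so only cubes with $\ell(Q)\in J$ matter.

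Cover the non-zero matrices by finitely many cones
\[
\Gamma=\{\gamma\colon\abs{\gamma/\abs{\gamma}-\nu}\leq(64C_1)^{-1}\},
\]
where $\abs{\nu}=1$ in the operator norm. Fix one cone, and unit vectors $w,w'$ with $\nu^*w'=w$. If $\gamma\in\Gamma$, $\abs{z}\leq8C_1$ and $\Re\langle z\vert w\rangle\geq1/4$, then
\begin{equation}\label{cone}
\abs{\gamma z}\geq\abs{\gamma}(\abs{\langle\nu z\vert w'\rangle}-1/8)\geq\abs{\gamma}/8.
\end{equation}

Take $f$ as in~\eqref{test}. Let $Q_i$ be the maximal subcubes of $Q$ such that $\abs{f_{Q_i}}>8C_1$ or $\Re\langle f_{Q_i}\vert w\rangle<1/4$. Those of the first kind have total measure at most $\mu(Q)/(64C_1)$, so the integral of $\abs{f}$ over them is at most $\mu(Q)/8$. With $Q'=Q\setminus\bigcup_iQ_i$, we get
\[
\tfrac12\mu(Q)\leq\Re\int_Q\langle f\vert w\rangle\,\dd\mu\leq\tfrac18\mu(Q)+\tfrac14\mu(Q)+(C_1\mu(Q)\mu(Q'))^{1/2}.
\]
Hence $\mu(Q')\geq\mu(Q)/(64C_1)$.

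Let $\varpi$ be the restriction of $\abs{\gamma_t}^2\,\dd\mu\,\dd t/t$ to the set where $\gamma_t(x)\in\Gamma$ and $t>t_1$, for some $t_1>0$. On $\mathcal R(Q)\setminus\bigcup_i\mathcal R(Q_i)$ we may apply~\eqref{cone} with $z=\Eb_tf(x)$. Therefore
\[
\varpi(\mathcal R(Q))\leq64C_1\mu(Q)+\sum_i\varpi(\mathcal R(Q_i)).
\]
Let $\Lambda$ be the supremum of $\varpi(\mathcal R(Q))/\mu(Q)$ over the subcubes of a fixed cube. It is finite by Lemma~\ref{principal}, and $\Lambda\leq64C_1+(1-(64C_1)^{-1})\Lambda$. Thus $\Lambda\leq(64C_1)^2$. Let $t_1\to0$ and sum over the cones.
\end{proof}

\section{Quadratic estimates}\label{sec:quad}

\subsection{The three regimes}
We treat the following cases at once:
\begin{enumerate}[(a)]
\item $Z=X$ is admissible up to scale $T=1$, $D$ is either gradient, and $J=(0,t_0]$;
\item $Z=X$ is admissible up to scale $T=\infty$, $D$ is the homogeneous gradient, and $J=(0,\infty)$;
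\item we are in setting (IV), $Z$ is given by Proposition~\ref{shadow}, $T=\infty$, and $J=[1,\infty)$.
\end{enumerate}
Set $\norm{u}_D=\norm{Du}+T^{-m}\norm{u}$.

In (a) and (b) we put $\Pi=I$, $E=D$ and $\Omega=I$. By Lemma~\ref{riesz}, $V=\dom\Delta^{1/2}$ in these cases.

In (c) we keep the $\Pi_k$ with $k<0$, we \emph{redefine} $\Pi_0$ as the spectral projection of $\Delta$ on $[1,\infty)$, we discard the indices $k>0$, and we put $\Pi=I-\Pi_0$. By Proposition~\ref{shadow}~(i), $\Wc\subseteq V$ and $D=\Omega E$ on $\Wc$. Here $\Omega$ is a bounded matrix-valued function and $E$ is a finite column of operators $Z_\alpha$ with $\norm{\alpha}\geq m$. Note that $\Pi L^2\subseteq\Wc$.

In all cases $\Pi V\subseteq V$ and $D\Pi=\Omega E\Pi$ on $V$. Every entry $Z_\alpha$ of $E$ satisfies $2^{k\norm{\alpha}}\leq2^{km}$ for all our indices $k$, and $r^{-\norm{\alpha}}\leq r^{-m}$ for $r\in J$. Consequently, for $u\in V$ and $r,t\in J$,
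\begin{gather}
\sum_k2^{2km}\norm{\Pi_ku}^2\lesssim\norm{u}_D^2,\qquad\norm{E\Pi u}\lesssim\norm{u}_D,\label{F1}\\
\norm{P_rE\Pi u}\lesssim r^{-m}\norm{u},\qquad\norm{DP_r}\lesssim r^{-m},\label{F2}\\
t^{\norm{\beta}}\norm{X_\beta u}\lesssim\norm{u}+t^m\norm{Du}\qquad(\norm{\beta}\leq m).\label{F3}
\end{gather}
Indeed, the first part of~\eqref{F1} follows from $\norm{\Delta^{1/2}u}\leq\norm{Du}$ in (a) and (b), and from Proposition~\ref{shadow}~(ii) in (c). The second part then follows from Lemma~\ref{riesz}, and~\eqref{F2} follows from~\eqref{heatL2}. In (a) and (b),~\eqref{F3} is a consequence of Lemma~\ref{riesz}. In (c), write $\nabla^k=(X_\beta)_{\abs{\beta}=k}$. Integration by parts gives $\norm{\nabla^ku}^2\lesssim\norm{\nabla^{k-1}u}\norm{\nabla^{k+1}u}$ on $C_c^\infty$, whence~\eqref{F3}. Observe that~\eqref{F3} holds for all $t\leq1$ in (a).

Finally, we claim that
\begin{equation}\label{F4}
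\int_J\norm{\Theta_tD(u-\Pi u)}^2\,\frac{\dd t}{t}\lesssim\norm{u}_D^2.
\end{equation}
This is trivial except in (c). There the integrand is $\lesssim t^{-2m}\norm{\Pi_0u}^2$ by~\eqref{ThetaD}, and we apply~\eqref{F1}.

\begin{lem}\label{davies}
If $\eps$ is sufficiently small, then $(\Theta_t)_{t\in J}$ and $(\Psi_t)_{t\in J}$ are local.
\end{lem}

\begin{proof}
In (a) we only use $t\leq1$, so that $\eps$ is chosen before $t_0$. Take $R>0$ and set
\[
\psi_0=\min(\rho(\cdot,U),R),\qquad\psi=-\frac{\eps}{2t}P_t\psi_0,\qquad\eps\leq1.
\]
By~\eqref{lip}, $\ee^{2\psi}\asymp\ee^{-\eps\psi_0/t}$ and $\abs{Z_\alpha\psi}\lesssim\eps t^{-\norm{\alpha}}$ for non-empty $\alpha$. Hence $\abs{X_\beta\psi}\lesssim\eps t^{-\norm{\beta}}$ for $1\leq\norm{\beta}\leq m$; in (c) this uses Proposition~\ref{shadow}~(i) and $t\geq1$.

By the Leibniz rule and~\eqref{F3}, multiplication by $\ee^{\pm\psi}$ preserves $V$. Moreover, the operators $D_\pm=\ee^{\pm\psi}D\ee^{\mp\psi}$ satisfy
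\[
t^m\norm{D_\pm z-Dz}\lesssim\eps(\norm{z}+t^m\norm{Dz}),\qquad z\in V.
\]
Let $v=\Gc_t(f+t^mD^*F)$ and $z=\ee^\psi v$. Testing the equation for $v$ against $\ee^\psi z$ gives
\[
\langle az\vert z\rangle+t^{2m}\langle AD_+z\vert D_-z\rangle=\langle\ee^\psi f\vert z\rangle+t^m\langle\ee^\psi F\vert D_-z\rangle.
\]
For small $\eps$, the real part of the left-hand side is $\gtrsim\norm{z}^2+t^{2m}\norm{Dz}^2$. Since $\ee^\psi Dv=D_+z$, we obtain
\[
\norm{\ee^\psi v}+t^m\norm{\ee^\psi Dv}\lesssim\norm{\ee^\psi f}+\norm{\ee^\psi F}.
\]
Now $\ee^\psi\asymp1$ on $U$, and it remains to let $R\to\infty$.
\end{proof}

We denote by $\gamma_t$ and $\gamma_t'$ the principal parts of the local families $\Theta_t\Omega$ and $\Psi_t$.

\subsection{Approximation by the principal parts}

\begin{lem}\label{approx}
For $u\in V$ and $f\in L^2$,
\[
\int_J\norm{(\Theta_t\Omega-\gamma_t\Eb_t)E\Pi u}^2\,\frac{\dd t}{t}\lesssim\norm{u}_D^2,\qquad\int_J\norm{(\Psi_t-\gamma'_t\Eb_t)f}^2\,\frac{\dd t}{t}\lesssim\norm{f}^2.
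\]
\end{lem}

\begin{proof}
Set $u_k=\Pi_k\Pi u$ and $f_k=\Pi_kf$. By Lemma~\ref{riesz}, $E\Pi u=\sum_kEu_k$ in $L^2$. Put $\lambda=t2^k$ and $r=(t2^{-k})^{1/2}$. By Schur's test and~\eqref{F1}, it suffices to find $\eta'>0$ such that
\begin{align*}
\norm{(\Theta_t\Omega-\gamma_t\Eb_t)Eu_k}&\lesssim\min(\lambda,\lambda^{-1})^{\eta'}2^{km}\norm{u_k},\\
\norm{(\Psi_t-\gamma'_t\Eb_t)f_k}&\lesssim\min(\lambda,\lambda^{-1})^{\eta'}\norm{f_k}.
\end{align*}

Suppose first that $\lambda<1$. This excludes $k=0$ in (c), and $t\leq r\leq T$. By~\eqref{bern}, the function $F=Eu_k$ satisfies
\[
\norm{F}\lesssim2^{km}\norm{u_k},\qquad\norm{\Delta^{1/2}F}\lesssim2^{2km}\norm{u_k}.
\]
Lemmas~\ref{principal} and~\ref{averages}~(iii) then give the first estimate with the factor $\lambda^{1/4}+\lambda^{m/2}$. The same argument applies to $F=f_k$.

Suppose now that $\lambda\geq1$. This excludes $k=0$ in (a). Moreover $2^{-k}\leq r\leq t$, so that $r\in J$. We estimate the two terms of each difference separately. By~\eqref{ThetaD},
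\[
\norm{\Theta_t\Omega Eu_k}=\norm{\Theta_tDu_k}\lesssim\lambda^{-m}2^{km}\norm{u_k}.
\]
By Lemmas~\ref{principal} and~\ref{averages}~(ii), and by~\eqref{F2},
\[
\norm{\gamma_t\Eb_tEu_k}\lesssim(\lambda^{-\eta/2}+\lambda^{-m/2})2^{km}\norm{u_k}.
\]
The same bound holds for $\gamma'_t\Eb_tf_k$, with $\norm{f_k}$ in place of $2^{km}\norm{u_k}$, because $\norm{P_r\Pi_k}\lesssim(r2^k)^{-m}$. Finally,~\eqref{energy} for the adjoint coefficients gives $\norm{\Psi_t^*F}_D\lesssim t^{-m}\norm{F}$. By~\eqref{F1}, it follows that $\norm{\Psi_t\Pi_k}=\norm{\Pi_k\Psi_t^*}\lesssim\lambda^{-m}$.
\end{proof}

\subsection{Test functions}

\begin{prop}\label{key}
In each of the regimes \textnormal{(a)--(c)},
\[
\int_J\norm{\Psi_tf}^2\,\frac{\dd t}{t}\lesssim\norm{f}^2,\qquad\int_J\norm{\Theta_tDu}^2\,\frac{\dd t}{t}\lesssim\norm{u}_D^2\qquad(f\in L^2,\ u\in V).
\]
\end{prop}

\begin{proof}
Write
\[
\Theta_tDu=\Theta_tD(u-\Pi u)+(\Theta_t\Omega-\gamma_t\Eb_t)E\Pi u+\gamma_t\Eb_tE\Pi u,
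\]
and $\Psi_t=(\Psi_t-\gamma'_t\Eb_t)+\gamma'_t\Eb_t$. By~\eqref{F1},~\eqref{F4} and Lemma~\ref{approx}, it suffices to verify the hypothesis of Lemma~\ref{Tb} for $\gamma_t$ and for $\gamma_t'$.

Take a cube $Q$ with $\ell=\ell(Q)\in J$ and a unit vector $w$. Set
\[
F=w\mathbf 1_Q,\qquad s=\sigma\ell,\qquad r=\sigma^{1/2}\ell,
\]
where $\sigma\in(0,1)$ is a small constant to be chosen. If $s\notin J$, then we are in (c) and $\ell<1/\sigma$. In that case $f=F$ satisfies~\eqref{test} by Lemma~\ref{principal}. So we assume that $s\in J$, whence $r\in J$.

\textsc{Step I} We consider $\gamma_t$. Define
\[
g=s^m\Theta_s\Omega F,\qquad f=F-E\Pi g.
\]
By~\eqref{energy}, $\norm{g}\lesssim s^m\norm{F}$ and $\norm{g}_D\lesssim\norm{F}$, uniformly in $\sigma$. Thus $\norm{f}\lesssim\norm{F}$ by~\eqref{F1}. By Lemma~\ref{averages}~(ii) and~\eqref{F2},
\[
\abs{f_Q-w}\,\mu(Q)^{1/2}\leq\norm{\Eb_\ell E\Pi g}\lesssim(\sigma^{\eta/2}+\sigma^{m/2})\mu(Q)^{1/2}.
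\]
Hence $\abs{f_Q-w}\leq1/2$ if $\sigma$ is small.

Since $I-s^{2m}L_0\Gc_s=a\Gc_s$, we have $D^*A(\Omega F-Dg)=s^{-m}a\Theta_s\Omega F$. It follows that
\[
\Theta_t\Omega f=(t/s)^mR_t\Theta_s\Omega F+\Theta_tD(g-\Pi g),
\]
and therefore
\begin{align*}
\gamma_t\Eb_tf={}&(t/s)^mR_t\Theta_s\Omega F+\Theta_tD(g-\Pi g)\\
&-(\Theta_t\Omega-\gamma_t\Eb_t)F+(\Theta_t\Omega-\gamma_t\Eb_t)E\Pi g.
\end{align*}
Let $t\leq\ell$. The first term has norm $\lesssim(t/s)^m\norm{F}$. The third has norm $\lesssim(t/\ell)^\eta\norm{F}$, by Lemmas~\ref{principal} and~\ref{averages}~(i), since $F=\Eb_\ell F$. The second and the fourth are controlled by~\eqref{F4} and Lemma~\ref{approx}. This gives the last condition in~\eqref{test}.

\textsc{Step II} We consider $\gamma'_t$. Define
\[
z=\Gc_sF,\qquad f=az=F-D^*H,\qquad H=s^mA\Psi_sF.
\]
By~\eqref{energy}, $\norm{f}\lesssim\norm{F}$ and $\norm{H}\lesssim s^m\norm{F}$. By Lemma~\ref{averages}~(ii) and the adjoint of the second estimate in~\eqref{F2},
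\[
\norm{\Eb_\ell(f-F)}\lesssim\sigma^{\eta/2}\norm{F}+r^{-m}\norm{H}\lesssim(\sigma^{\eta/2}+\sigma^{m/2})\norm{F}.
\]
So again $\abs{f_Q-w}\leq1/2$ if $\sigma$ is small. By~\eqref{ThetaD},
\[
\Psi_tf=t^mDR_tz=t^m(I-t^mD\Theta_t)Dz,
\]
whence $\norm{\Psi_tf}\lesssim t^m\norm{Dz}\lesssim(t/s)^m\norm{F}$. Together with Lemma~\ref{approx}, this gives the last condition in~\eqref{test}.
\end{proof}

\section{Square roots}\label{sec:main}

\begin{teo}\label{main}
In each of the settings \textnormal{(I)--(IV)}, suppose that $A$ and $b$ satisfy~\eqref{ell}. Then $L=bD^*AD$ has a bounded $H^\infty$ functional calculus, $\dom L^{1/2}=V$, and
\[
\norm{L^{1/2}u}\asymp\norm{Du}\qquad(u\in V).
\]
The constants depend on $A$ and $b$ only through $\kappa$.
\end{teo}

\begin{proof}
The operator $D$ is injective on $V$. This is trivial for the full gradient, and follows from~\eqref{F1} in regimes (b) and (c) otherwise. By Lemma~\ref{reduction}, it remains to prove~\eqref{quad}.

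In (I) and (II) we have $\norm{u}\leq\norm{Du}$, and regime (a) of Proposition~\ref{key} controls the range $t\leq t_0$. For $t\geq t_0$,~\eqref{ThetaD} gives $\norm{\Theta_tDu}\lesssim t^{-m}\norm{Du}$. Moreover $z=\Gc_tf$ satisfies $\kappa t^{2m}\norm{Dz}^2\leq\norm{f}\norm{Dz}$, so that $\norm{\Psi_tf}\lesssim t^{-m}\norm{f}$.

In (III),~\eqref{quad} is regime (b) of Proposition~\ref{key}.

In (IV), regime (c) controls the range $t\geq1$. The family $X$ is admissible up to scale $1$ by Proposition~\ref{examples}, so regime (a) applies too. It gives the estimate for $\Psi_t$ when $t\leq t_0$, and
\begin{equation}\label{inhom}
\int_0^{t_0}\norm{\Theta_tDv}^2\,\frac{\dd t}{t}\lesssim\norm{Dv}^2+\norm{v}^2\qquad(v\in V).
\end{equation}
To remove the term $\norm{v}^2$, take $u\in V$ and set $v=\Theta_1Du$. Then $(a+L_0)v=L_0u$, and $\norm{v}+\norm{Dv}\lesssim\norm{Du}$ by~\eqref{energy}. Since
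\[
\Theta_tDu=t^m\Gc_t(a+L_0)v=t^mR_tv+\Theta_tDv,
\]
estimate~\eqref{inhom} gives $\int_0^{t_0}\norm{\Theta_tDu}^2\,\frac{\dd t}{t}\lesssim\norm{Du}^2$. The range $t_0\leq t\leq1$ is controlled by the uniform boundedness of $\Theta_t$ and $\Psi_t$.
\end{proof}

\begin{cor}
In the settings of Theorem~\ref{main}, let $L'=b'D^*A'D$. If the quantity $\epsilon=\norm{A'-A}_\infty+\norm{b'-b}_\infty$ is small enough in terms of $\kappa$, then
\[
\norm{L'^{1/2}u-L^{1/2}u}\lesssim\epsilon\norm{Du}\qquad(u\in V).
\]
\end{cor}

\begin{proof}
Let $L_\zeta$ have coefficients $A+\zeta(A'-A)$ and $b+\zeta(b'-b)$. They satisfy~\eqref{ell} with $\kappa/2$ when $\abs{\zeta}\leq c/\epsilon$. The functions
\[
\zeta\mapsto\frac2\pi\int_0^RL_\zeta(L_\zeta+s^2)^{-1}u\,\dd s=\frac2\pi\arctan(RL_\zeta^{-1/2})L_\zeta^{1/2}u
\]
are holomorphic. By Theorem~\ref{main} they have norm $\lesssim\norm{Du}$, and they converge to $L_\zeta^{1/2}u$ as $R\to\infty$. The assertion follows from Cauchy's estimate.
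\end{proof}

The next consequence is, for $\mathcal P=-i\,\dd/\dd x$ on $\R$, the boundedness of the Cauchy integral on Lipschitz graphs~\cite{CMM}.

\begin{cor}
In the settings of Theorem~\ref{main}, let $\mathcal P=CD$, where $C$ is a bounded matrix-valued function. Suppose that $\mathcal P$ is self-adjoint with domain $V$ and that $\norm{\mathcal Pu}\gtrsim\norm{Du}$. If $b$ is as in~\eqref{ell}, then $\sgn(b\mathcal P)=b\mathcal P((b\mathcal P)^2)^{-1/2}$ extends to a bounded operator on $L^2$.
\end{cor}

\begin{proof}
We have $(b\mathcal P)^2=bD^*(C^*bC)D$, and $A=C^*bC$ satisfies~\eqref{ell} for some $\kappa$. Hence $\norm{((b\mathcal P)^2)^{1/2}u}\asymp\norm{Du}\asymp\norm{b\mathcal Pu}$.
\end{proof}

\section{Proof of Proposition~\ref{examples}}\label{sec:ex}

\textsc{Step I} Consider setting (I). Filter the Lie algebra $\gf$ by the spans of the iterated commutators of the $X_j$ of weight at most $\lambda$. The $X_j$ contain a minimal basis for this filtration, in the sense of~\cite{BCP}, whose degrees equal their weights. Hence $\Delta=\sum_j(X_j^{m/w_j})^*X_j^{m/w_j}$ is weighted subcoercive of degree $2m$, by~\cite[Proposition 4.9]{BCP}; the remaining summands only add a non-negative term to the principal part. It is essentially self-adjoint on $C_c^\infty$ by~\cite[Theorem 4.8]{BCP}.

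Let $\rho$ be the left-invariant control distance of the filtration, and set $\abs{h}=\rho(e,h)$. By~\cite{ER98} and~\cite[Section 4 and Theorem 5.4]{BCP}, there are $Q_*,c,C>0$ such that $\mu(B(e,r))\asymp r^{Q_*}$ for $r\leq1$ and $\mu(B(e,r))\leq\ee^{Cr}$ for $r\geq1$. Moreover, for $t\leq1$,
\begin{equation}\label{gauss}
P_tf(x)=\int f(xh^{-1})k_t(h)\,\dd\mu(h),\qquad\abs{X_\alpha k_t(h)}\lesssim t^{-Q_*-\norm{\alpha}}\ee^{-c(\abs{h}/t)^{2m/(2m-1)}}.
\end{equation}

Condition (G0) is clear. Condition (G1) holds because $\mu(B(x,r))/\mu(B(e,r))$ does not depend on $r$. The kernel $k_t$ is real. Its integral is constant in $t$, since $\int\Delta k_t\,\dd\mu=0$, and so equals $1$. Since $2m/(2m-1)>1$, estimate~\eqref{gauss} gives
\begin{equation}\label{L1}
\int\abs{X_\alpha k_t(h)}\ee^{\abs{h}/t}\,\dd\mu(h)\lesssim t^{-\norm{\alpha}}.
\end{equation}
This implies (G2), by the right invariance of $\mu$.

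Condition (G3) is trivial when $\rho(x,y)\geq t$. If $\rho(x,y)<r<t$, then $x$ and $y$ are joined in unit time by a curve with velocity $\sum_ic_iY_i$. Here $(Y_i)$ is a basis of $\gf$ compatible with the filtration and $\abs{c_i}\leq r^{\deg Y_i}$. By (G2), $\norm{Y_iP_tf}_\infty\lesssim t^{-\deg Y_i}\norm{f}_\infty$, and (G3) follows by integrating along the curve.

\textsc{Step II} Consider setting (II). Let $\rho$ be the \emph{weighted control distance}. Thus $\rho(x,y)$ is the infimum of the $r$ such that $x$ and $y$ are joined in unit time by a curve with velocity $\sum_jc_jX_j$, where $\abs{c_j}\leq r^{w_j}$. The measure $\mu$ is doubling for $\rho$ by~\cite{NSW}. By~\cite[Theorem 8.1.1]{StreetBook} and~\cite[Section 4.1]{Street}, for $t\leq1$,
\[
\abs{X_\alpha p_t(x,y)}\lesssim t^{-\norm{\alpha}}\mu(B(x,t))^{-1}\ee^{-c(\rho(x,y)/t)^{2m/(2m-1)}}.
\]
Together with $\Delta1=0$ and doubling, this gives (G2). Condition (G3) follows as in \textsc{Step I}, and (G0) holds by compactness.

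\textsc{Step III} We prove slightly more than is needed for (III), for use in Section~\ref{sec:pol}. Suppose that $\mu(M)=\infty$ and that $Z$ is a H\"ormander family of complete divergence-free vector fields. Suppose that it generates the direct sum of a finite-dimensional nilpotent Lie algebra and a compact semisimple Lie algebra $\sff$. Suppose also that each $Z_j$ lies in one of the two summands, and that those in $\sff$ form a basis of $\sff$ and have weight $m$. We claim that $Z$ is admissible up to scale $\infty$.

Let $N$ be the free nilpotent group, of sufficiently large step, on the generators of the first summand. It is graded by their weights. Let $S$ be the simply connected compact group with Lie algebra $\sff$. By Palais' theorem, the $Z_j$ integrate to a transitive right action of $H=N\times S$ on $M$ which preserves $\mu$. Let $\rho$ be the weighted control distance on $M$. Let $\abs{h}$ be the weighted control distance from $e$ on $H$, with balls $B_H(r)$. Then $B(x,r)=xB_H(r)$.

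The group $H$ is doubling and its balls are symmetric. So $B_H(2r)$ is covered by a bounded number of right translates of $B_H(r)$. Since the action preserves $\mu$, we get $\mu(B(x,2r))\lesssim\mu(B(x,r))$, which is (G1).

The heat kernel $k_t$ on $H$ is the product of those on $N$ and on $S$. Both satisfy~\eqref{L1} for $t\leq1$, by \textsc{Step I}. The estimate extends to all $t>0$ on $N$ by homogeneity. It extends on $S$ because there the kernel converges exponentially fast to a constant, together with all its derivatives. The semigroup of a weighted subcoercive operator in a unitary representation is obtained by integrating the representation against its heat kernel~\cite[Theorem 1.1]{ER98}. Since $C_c^\infty(M)$ is a dense invariant space of smooth vectors, it is a core, and so
\[
Z_\alpha P_tf(x)=\int_Hf(xh^{-1})\,Z_\alpha k_t(h)\,\dd h.
\]
As $\rho(x,xh^{-1})\leq\abs{h}$ and the action preserves $\mu$, (G2) follows. Condition (G3) follows as in \textsc{Step I}.\qed

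\section{Proof of Proposition~\ref{shadow}}\label{sec:pol}

Write $G$ for the group. Let $\gf=\sff\oplus\rf$ be a Levi decomposition of its Lie algebra, with radical $\rf$. Let $\jf$ be the intersection of the lower central series of $\gf$. Then $\sff\subseteq\jf$.

\textsc{Step I} We recall the classical construction of the nilshadow (cf.~\cite[Chapter III]{DER}), in a form which does not require $G$ to be simply connected.

By~\cite{Mostow}, the Zariski closure of $\Ad(G)$ in $\mathrm{Aut}(\gf)$ is a semidirect product $\mathbf K\ltimes\mathbf U$. Here $\mathbf U$ is unipotent, $\mathbf K$ is reductive, and the Lie algebra of $\mathbf K$ may be assumed to contain $\ad\sff$. Let $\tau\colon G\to\mathbf K$ be $\Ad$ followed by the projection, and let $\tau_*$ be its differential.

Since $G$ has polynomial growth, it is unimodular and all eigenvalues of $\Ad(x)$ have modulus $1$; see~\cite{Guivarch}. The operator $\tau(x)$ has the same eigenvalues, and $\tau(G)$ is completely reducible. By Burnside's theorem, $\tau(G)$ is relatively compact. In particular $\sff$ is compact. Since $\Ad(G)$ acts unipotently on $\gf/\jf$, the group $\mathbf K$ acts trivially on $\gf/\jf$.

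For $Y\in\gf$, let $\widehat Y$ be the vector field whose value at $x$ is that of the left-invariant field $\tau(x)^{-1}Y$. It is bounded for a left-invariant Riemannian metric, hence complete. We have $\tau_*(kY)=k\tau_*(Y)k^{-1}$ for $k\in\mathbf K$, and the derivative of $x\mapsto\tau(x)^{-1}Y$ along $W\in\gf$ is $-\tau_*(W)\tau(x)^{-1}Y$. Therefore $[\widehat W,\widehat Y]$ is the field associated with
\[
[W,Y]'=[W,Y]-\tau_*(W)Y+\tau_*(Y)W.
\]

We compute this bracket on $\sff$ and $\rf$.
\begin{itemize}
\item On $\sff$ we have $\tau_*=\ad$, so the new bracket is the opposite of the original one.
\item Take $W\in\sff$ and $Y\in\rf$. Then $[W,Y]'=\tau_*(Y)W$. The solvable ideal $\tau_*(\rf)$ is central in the compact algebra $\tau_*(\gf)$, so $\tau_*(Y)$ commutes with $\ad\sff$. Thus $\tau_*(Y)$ is an $\sff$-module map from $\sff$ to the centre of $\gf$. It vanishes because $\sff=[\sff,\sff]$, and so $[W,Y]'=0$.
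\item Take $W\in\rf$. Derivations of $\gf$ map $\rf$ into the nilradical, so $[W,\,\cdot\,]'$ does too. On the nilradical $\tau_*$ vanishes, since its values there are both nilpotent and semisimple. So on the nilradical $[W,\,\cdot\,]'$ equals $\ad W-\tau_*(W)$, which lies in the Lie algebra of $\mathbf U$ and is nilpotent.
\end{itemize}
By Engel's theorem, the fields $\widehat Y$ form the direct sum of a nilpotent algebra $\widehat\rf$ and a compact semisimple algebra $\widehat\sff$. This algebra is unimodular and $\det\tau=1$. Hence the $\widehat Y$ are divergence-free for $\mu$.

\textsc{Step II} We define $Z$. Let $X_j'$ be the component of $X_j$ in $\rf$, and give $Z_j=\widehat{X_j'}$ weight $1$. Let $(Y_i)$ be a basis of $\jf$ formed by a basis of $\sff$ and a basis of $\jf\cap\rf$, and give each $\widehat Y_i$ weight $m$. The family $Z$ consists of all these fields.

The two brackets on $\gf$ agree modulo $\jf$, so $Z$ generates $\widehat\rf\oplus\widehat\sff$. By \textsc{Step III} of Section~\ref{sec:ex}, $Z$ is admissible up to scale $\infty$.

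Since $\tau$ preserves $\jf$ and acts trivially on $\gf/\jf$,
\begin{equation}\label{change}
X_j-Z_j\in\sum_i\mathcal B\,\widehat Y_i=\sum_i\mathcal B\,Y_i.
\end{equation}
Here $\mathcal B$ is the algebra of smooth functions all of whose left-invariant derivatives, including the one of order zero, are bounded. Substitute~\eqref{change} into $X_\beta$ and apply the Leibniz rule. We obtain $Z_\beta$ plus terms with coefficients in $\mathcal B$. In each of these, the rightmost factor $\widehat Y_i$ survives in the word, because no variable coefficient stands to its right. These words have weight at least $m$, which proves (i).

Let $\Ic_k$ be the span, in the enveloping algebra, of the $X_\beta$ with $\abs{\beta}\geq k$. It is the $k$-th power of the augmentation ideal, hence a two-sided $\Ad$-invariant ideal. Moreover $[\gf,\gf]\subseteq\Ic_2$, and $\jf\subseteq\Ic_k$ for every $k$. Substituting~\eqref{change} in the opposite direction, we find
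\begin{equation}\label{ideal}
Z_j^m,\ \widehat Y_i\in\mathcal B\cdot\Ic_m,
\end{equation}
where the right-hand side denotes finite sums of products.

\textsc{Step III} We prove (ii). We may assume that $u\in C_c^\infty$. Let $h\mapsto W_h$ be a smooth compactly supported map from $G$ to a finite-dimensional subspace of $\Ic_k$. Then
\begin{equation}\label{smooth}
\Big\lVert\int(W_hu)(\,\cdot\,h)\,\dd\mu(h)\Big\rVert\lesssim\norm{\nabla^ku}.
\end{equation}
Indeed, write $W_h=\sum c_{\gamma\beta}(h)X_\gamma X_\beta$ with $\abs{\beta}=k$. Integrate by parts in $h$ to move $X_\gamma$ onto $c_{\gamma\beta}$, and apply Minkowski's inequality.

For $\phi\in C_c^\infty(G)$ set $M_\phi u=\int u(\,\cdot\,h)\phi(h)\,\dd\mu(h)$. For every left-invariant $W$,
\[
WM_\phi u=\int\big((\Ad(h^{-1})W)u\big)(\,\cdot\,h)\,\phi(h)\,\dd\mu(h).
\]
By~\eqref{ideal} and~\eqref{smooth}, it follows that
\begin{equation}\label{low}
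\norm{\Delta^{1/2}M_\phi u}\lesssim\norm{\nabla^mu}.
\end{equation}

Now fix $\phi$ with integral $1$. Integrating along horizontal curves gives $\norm{v-M_\phi v}\lesssim\norm{\nabla v}$. If $\abs{\beta}=k$, then
\[
X_\beta(I-M_\phi)v=(I-M_\phi)X_\beta v-\int\big((\Ad(h^{-1})X_\beta-X_\beta)v\big)(\,\cdot\,h)\,\phi(h)\,\dd\mu(h).
\]
Here $\Ad(h^{-1})X_\beta-X_\beta\in\Ic_{k+1}$, because $\Ad(h^{-1})X_j-X_j\in[\gf,\gf]$. By~\eqref{smooth}, $\norm{\nabla^k(I-M_\phi)v}\lesssim\norm{\nabla^{k+1}v}$. Iterating, we obtain
\[
\norm{(I-M_\phi)^mu}\lesssim\norm{\nabla^mu}.
\]
Finally, $I-(I-M_\phi)^m=M_{\phi'}$ for some $\phi'\in C_c^\infty(G)$. By~\eqref{low} for $\phi'$,
\[
\norm{\min(\Delta^{1/2},1)u}\leq\norm{u-M_{\phi'}u}+\norm{\Delta^{1/2}M_{\phi'}u}\lesssim\norm{\nabla^mu}=\norm{Du}.
\]
This proves (ii).\qed

\end{document}
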